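\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Strong maximal regularity for Hamilton-Jacobi equations]{Strong maximal $L^q$-regularity for viscous Hamilton-Jacobi equations and sharp bounds for the Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study maximal $L^q$-regularity for stationary viscous Hamilton-Jacobi equations with growth of order $\gamma>1$ in the gradient. On the torus and on the whole space we prove that the inequality $\|D^2u\|_q+\||Du|^\gamma\|_q\le C\|-\Delta u+|Du|^\gamma\|_q$, $1<q<\infty$, holds if and only if $q>d(\gamma-1)/\gamma$. This is the strong form of a conjecture of P.-L. Lions. Under Dirichlet conditions the linear estimate is false, and we identify the boundary term that restores it for every $\gamma>1$. We then find the optimal dependence of the Dirichlet estimate on the source. In the presence of a zero-th order term it is an explicit power for $\gamma<2$ and an exponential for $\gamma=2$, also at the end-point $q=d(\gamma-1)/\gamma$, while for $\gamma>2$ there is no bound for large data. The Hamiltonian need not be convex, and growth conditions alone suffice exactly when $\gamma\le2$, or $d=2$ and $\gamma\le3$.
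\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper deals with second order estimates in Lebesgue spaces for the problem
\begin{equation}\label{hj}
\begin{cases}
-\Delta u+\lambda u+H(x,Du)=f(x)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
and for its counterparts without boundary. Here $\Omega\subset\R^d$, $d\ge2$, is a bounded $C^2$ domain, $\lambda\ge0$ and $f\in L^q(\Omega)$. The Hamiltonian is a Carath\'eodory function such that, for some $\gamma>1$, $C_H\ge1$ and $c_H\ge0$,
\begin{equation}\label{H}\tag{H}
C_H^{-1}|p|^\gamma-c_H\le H(x,p)\le C_H|p|^\gamma+c_H .
\end{equation}
P.-L. Lions \cite{Napoli} conjectured that a bound on $f$ in $L^q$ gives separate bounds on $D^2u$ and $|Du|^\gamma$ in $L^q$ as soon as $q>1$ and
\[
q>q_0:=\frac d{\gamma'},\qquad \gamma'=\frac{\gamma}{\gamma-1}.
\]
The \emph{weak} form of this property allows any dependence on $\|f\|_q$. The \emph{strong} form asks for a linear one, as in the Calder\'on-Zygmund inequality:
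\begin{equation}\label{strong}
\|D^2u\|_q+\||Du|^\gamma\|_q\le C\|f-\lambda u\|_q .
\end{equation}

The weak form is known in many settings. Cirant and Goffi \cite{CG} proved it on the torus for $q>\max\{q_0,2\}$. Interior estimates are due to Cirant and Verzini \cite{CV} for $\gamma>2$ and to Cirant, Kong, Wei and Zeng \cite{CKWZ} in the subquadratic case. Neumann problems are treated in \cite{GP,CGL}. At the end-point $q=q_0$ the bounds depend on the equi-integrability of $|f|^q$: see \cite{CGL} for the Neumann problem with $\gamma>\frac d{d-2}$, and Kong \cite{Kong} for the torus with $\gamma>2$.

Our starting point is the work of Goffi \cite{G} on \eqref{hj}. For $H$ continuous and convex in $p$, it gives the weak form when $1+\frac2d\le\gamma\le2$ and $q>q_0$, and the end-point estimate when in addition $\gamma<2$. Three questions are left open there: the end-point for $\gamma=2$, global bounds for $\gamma>2$, and the strong form \eqref{strong}. In the absence of Dirichlet conditions, Lions obtained the strong form for $d=1$, for $d=q=\gamma=2$, and for $q$ close to $d$; see \cite{Lions85,Napoli}, the account in \cite[Section 6]{G}, and also \cite{CGL}. The recent note \cite{G26} contains a proof for $d=q=\gamma=2$ and lists the general case as open.

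We answer these three questions. First, for $H=|p|^\gamma$ on $\T^d$ or $\R^d$, the strong form holds in the whole conjectured range and for no other $q\in(1,\infty)$. It follows from the pointwise inequality
\begin{equation}\label{ptintro}
|Du|^\gamma\le C\big(M|f|^s\big)^{1/s}\quad\text{a.e.},\qquad f=-\Delta u+|Du|^\gamma,\quad s>1,\quad s\ge q_0,
\end{equation}
where $M$ is the Hardy-Littlewood maximal operator. Second, \eqref{strong} fails for the Dirichlet problem, because a large negative source creates a boundary layer. For every $\gamma>1$ the defect is measured by the quotient $u^-/\operatorname{dist}(\cdot,\partial\Omega)$. Third, by estimating this quotient we find the sharp order of growth of the constants in the two main theorems of \cite{G}. We do so for all $1<\gamma\le2$, assuming only \eqref{H}.

The proof of \eqref{ptintro} starts from an $\eps$-regularity statement, which we obtain by blow-up and a Liouville theorem. That strategy was brought to this problem in \cite{CV} and developed in \cite{CKWZ,Kong}. As in \cite{Kong}, we blow up at the first scale where a scale-invariant quantity reaches a small threshold; the choice of the centre is a variant of the doubling argument of \cite{PQS}. We then use the $\eps$-regularity at a radius that depends on the point, and sum over the smaller dyadic scales in the manner of nonlinear potential theory \cite{DM}. This is the step that produces the linear dependence. At the boundary we combine a Liouville theorem in the half-space with barriers built on the profile of Lasry and Lions \cite{LL}. The end-point argument splits the source into a bounded part and a small part, as in \cite{GMP,G}.

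\smallskip
\textit{Plan of the paper}. The results are stated in Section \ref{smain}. Section \ref{sliou} determines the growth range in which \eqref{H} implies the Liouville property. Section \ref{sest} contains the a priori estimates and Section \ref{sopt} proves their optimality. Section \ref{srem} collects some consequences and open problems, and Appendix \ref{app} the linear tools.

\section{Main results}\label{smain}
We write $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, $u^\pm=\max\{\pm u,0\}$, and
\[
X_q=W^{2,q}(\Omega)\cap W^{1,q}_0(\Omega),\qquad N_q(u)=\|u\|_{W^{2,q}(\Omega)}+\||Du|^\gamma\|_{L^q(\Omega)} .
\]
Solutions are strong solutions, that is, the equation holds almost everywhere. Let
\[
\gamma_*=2\ \text{ if }d\ge3,\qquad \gamma_*=3\ \text{ if }d=2 .
\]
Our \emph{standing assumptions} are \eqref{H} and, only when $\gamma>\gamma_*$, the following condition: there is a nondecreasing function $\omega$ with $\omega(0^+)=0$ such that
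\begin{equation}\label{Hc}\tag{H$'$}
|H(x,p)-H(y,\xi)|\le C_Ht^{\gamma-1}|p-\xi|+\omega\big(|x-y|+t^{-1}\big)\,t^\gamma\qquad\text{for }t\ge1,\ |p|,|\xi|\le t .
\end{equation}
After enlarging $C_H$, this holds for every convex $H=H(p)$ satisfying \eqref{H}, and for the Hamiltonians $h(x)|p|^\gamma+o(|p|^\gamma)$, $h\in C(\overline\Omega)$, which include those of \cite{CV}. Unless stated otherwise, $C$, $c$, $\eps_0$ denote positive constants that depend only on $d,\gamma,C_H,c_H,\omega,\lambda,\Omega$ and the integrability exponent.

We begin with the model equation without boundary.

\begin{thm}\label{t1}
Let $\gamma>1$, $1<q<\infty$, and let $Y$ be $\R^d$ or $\T^d$. For $u\in W^{2,q}_{\loc}(Y)$ set $f=-\Delta u+|Du|^\gamma$. The inequality
\begin{equation}\label{e1}
\|D^2u\|_{L^q(Y)}+\||Du|^\gamma\|_{L^q(Y)}\le C(d,\gamma,q)\|f\|_{L^q(Y)}
\end{equation}
holds for all such $u$ if and only if $q>q_0$. If $q=q_0>1$, then $\||Du|^\gamma\|_{L^{q,\infty}(Y)}\le C\|f\|_{L^q(Y)}$, and on the torus
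\begin{equation}\label{e1log}
\int_{\T^d}\big(|D^2u|^q+|Du|^{\gamma q}\big)\le C\int_{\T^d}|f|^q\log\Big(e+\frac{|f|}{\|f\|_q}\Big).
\end{equation}
\end{thm}

For the Dirichlet problem the strong estimate takes the following two-sided form.

\begin{thm}\label{t2}
Let $\gamma>1$, $\lambda\ge0$, and let $u\in X_q$ solve \eqref{hj}. If $q>\max\{1,q_0\}$, then
\begin{equation}\label{e2}
cN_q(u)\le 1+\|f-\lambda u\|_q+\|u^-/\delta\|_{\gamma q}^\gamma\le C\big(1+N_q(u)\big).
\end{equation}
If $q=q_0>1$, then $N_q(u)^q\le C\int_\Omega g^q\log(e+g)$, where $g=1+|f-\lambda u|+(u^-/\delta)^\gamma$.
\end{thm}

Next we consider bounds in terms of $f$ alone. For given $H,\Omega,\lambda,q$, the best such bound is
\[
\mathcal N(K)=\sup\{N_q(u):\ u\in X_q\text{ solves \eqref{hj} for some $f$ with }\|f\|_q\le K\}.
\]

\begin{thm}\label{t3}
Let $q>\max\{1,q_0\}$ and $\sigma=\frac{q\gamma'}{q\gamma'-d}$.
\begin{itemize}
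\item[(i)] Let $1<\gamma<2$ and $\lambda>0$. Every solution $u\in X_q$ of \eqref{hj} satisfies
\[
N_q(u)\le C\big(1+\|f^+\|_q+\|f^-\|_q^{\kappa}\big),\qquad \kappa=\frac{\gamma}{2-\gamma}\cdot\frac{q\gamma'-1}{q\gamma'-d},
\]
and $\mathcal N(K)\ge cK^\kappa$ for large $K$.
\item[(ii)] Let $\gamma=2$ and $\lambda>0$. Every solution $u\in X_q$ satisfies
\[
N_q(u)\le C\big(\|f^+\|_q+\exp(C\|f^-\|_q^\sigma)\big),
\]
and $\mathcal N(K)\ge\exp(cK^\sigma)$ for large $K$.
\item[(iii)] Let $\gamma>2$ or $\lambda=0$. Then $\mathcal N(K)=\infty$ for large $K$. However, if $\|(f-c_H)^-\|_q\le\eps_0$, every solution $u\in X_q$ satisfies $N_q(u)\le C(1+\|f\|_q)$.
\end{itemize}
In cases {\rm(i)} and {\rm(ii)} a solution exists for every $f\in L^q(\Omega)$. In all three cases the first inequality in \eqref{e2} becomes false if the term containing $u^-/\delta$ is removed.
\end{thm}

\begin{thm}\label{t4}
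Let $\gamma\le2$, $\lambda>0$ and $q=q_0>1$. If $u\in X_q$ solves \eqref{hj} and $T\ge1$ is such that $\|(|f|-T)^+\|_q\le\eps_0$, then
\[
N_q(u)\le C\,T^{\frac\gamma{2-\gamma}\cdot\frac{d-1}d}\quad\text{if }\gamma<2,\qquad N_q(u)\le e^{CT}\quad\text{if }\gamma=2 .
\]
Both bounds are optimal for large $T$, up to the value of $C$.
\end{thm}

Finally, the additional assumption made for $\gamma>\gamma_*$ cannot be omitted for any such $\gamma$.

\begin{thm}\label{t5}
Let $\gamma>\gamma_*$. There are a constant $C_H$, smooth functions $a_n$ with $C_H^{-1}\le a_n\le C_H$, and nonnegative $u_n\in C_c^\infty(\Omega)$, such that $u_n$ and $-\Delta u_n+a_n|Du_n|^\gamma$ are bounded in $L^\infty(\Omega)$, while $N_q(u_n)\to\infty$ for every $q\ge q_0$.
\end{thm}

\begin{rem}
Theorems \ref{t3} and \ref{t4} contain Theorems 2.1 and 2.2 of \cite{G}. Indeed, one value of $T$ serves for all $f$ in a bounded and equi-integrable subset of $L^{q_0}$. The bounds of \cite{G} for $\lambda=0$, which depend also on $u$, follow by adding $u$ to both sides of the equation. Note that our lower bounds hold for every $H$ and every $\Omega$ under consideration.
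\end{rem}

\section{The growth of the first-order term and the Liouville property}\label{sliou}
Throughout the proofs we set $\beta=\frac1{\gamma-1}$, so that $\gamma'=1+\beta=\gamma\beta$. The model equation is invariant under
\begin{equation}\label{scal}
u\mapsto r^{\beta-1}u(x+r\,\cdot),\qquad f\mapsto r^{\gamma'}f(x+r\,\cdot).
\end{equation}
We denote by $(h)_{x,r}$ the mean of $h$ over $B_r(x)$, and we let $[h]_{s,x,r}=(|h|^s)_{x,r}^{1/s}$.

For $H=|p|^\gamma$ the next result is classical \cite{Lions85}. Since our equation cannot be differentiated, we do not use the Bernstein method.

\begin{prop}\label{liou}
Let $v\in W^{2,1}_{\loc}(\R^d)$ be globally Lipschitz, with
\begin{equation}\label{two}
C_H^{-1}|Dv|^\gamma\le\Delta v\le C_H|Dv|^\gamma\quad\text{a.e.}
\end{equation}
Assume either that $\gamma\le\gamma_*$, or that $\Delta v=H_\infty(Dv)$ with $H_\infty$ locally Lipschitz. Then $v$ is constant.
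\end{prop}

\begin{proof}
Test the first inequality with $\zeta^{\gamma'}$, where $\zeta$ is a cut-off function, as in \cite{HMV}. Young's inequality gives $\int|Dv|^\gamma\zeta^{\gamma'}\le C\int|D\zeta|^{\gamma'}$, hence
\begin{equation}\label{mor}
[Dv]_{\gamma,x,R}\le CR^{-\beta}\qquad\text{for all }x\in\R^d,\ R>0 .
\end{equation}
Since $Dv$ and $\Delta v$ are bounded, any sequence $v(\cdot+x_n)-v(x_n)$ is bounded in $W^{2,p}_{\loc}$ for all $p<\infty$. A subsequence converges in $C^1_{\loc}$ to a function satisfying the same hypotheses as $v$. Also $|\Delta v|\le C|Dv|$, so the strong maximum principle \cite[Theorem 9.6]{GT} applies to $\pm v$ and to these limits.

\emph{The case $\Delta v=H_\infty(Dv)$.} Fix $h\in\R^d$, let $\mu=\sup(v(\cdot+h)-v)<\infty$, and translate along a maximizing sequence. For the limit $\tilde v$, the function $w=\tilde v(\cdot+h)-\tilde v$ satisfies $|\Delta w|\le C|Dw|$ and attains its maximum $\mu$. Thus $w\equiv\mu$, and \eqref{mor} gives $|\mu|=|(w)_{0,R}|\le C|h|R^{-\beta}$ for all $R$. So $\mu=0$ for every $h$, and $v$ is constant.

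\emph{The case $\gamma<2$.} Here $\beta>1$. By \eqref{mor} and Poincar\'e's inequality,
\[
|(v)_{x,2R}-(v)_{x,R}|\le CR^{1-\beta},\qquad |(v)_{x,R}-(v)_{y,R}|\le C|x-y|R^{-\beta}.
\]
After subtracting a constant from $v$, we therefore have $|(v)_{x,2^k}|\le C2^{k(1-\beta)}$ for all $x$ and all $k\ge0$. The choice $k=0$ shows that $v$ is bounded. Let $v(x_n)$ tend to $\sup v$ or to $\inf v$. A limit of $v(\cdot+x_n)$ attains an extremum, so it is constant, and the bound on the means forces it to vanish. Hence $\sup v=\inf v=0$.

\emph{The case $\gamma=2$.} The function $w=e^{-v/C_H}$ is superharmonic, while $w^k$ is subharmonic for $k=C_H^2$. By the local maximum principle \cite[Theorem 9.20]{GT} for $w^k$ with exponent $1/k$,
\[
\sup_{B_R}w\le C(w)_{0,2R}\le Cw(0),
\]
so $w$ is bounded. The means of a bounded subharmonic function $\phi$ over $B_R$ tend to its supremum, because $\phi(y)\le(\phi)_{y,R}=(\phi)_{0,R}+o(1)$. Apply this to $w^k$ and $-w$. Averaging $w^k\le(\sup w)^{k-1}w$ over $B_R$ then gives $\sup w\le\inf w$.

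\emph{The case $d=2$, $2<\gamma\le3$.} We use Carleman's method of differential inequalities. Suppose that $v$ is not constant and $v(0)=0$. By the maximum principle $v^+\not\equiv0$, and $v^+$ vanishes somewhere on each circle $\partial B_r$. Wirtinger's inequality then gives $\|v^+\|_{L^2(\partial B_r)}\le2r\|\partial_\tau v^+\|_{L^2(\partial B_r)}$, where $\partial_\tau$ is the tangential derivative. Let $I(r)=\int_{B_r}|Dv^+|^2$ and $J(r)=\int_{B_r}v^+\Delta v\ge0$. For a.e.\ $r$,
\[
I(r)+J(r)=\int_{\partial B_r}v^+\partial_rv\le r\int_{\partial B_r}|Dv^+|^2=rI'(r),\qquad\text{that is,}\qquad \Big(\frac Ir\Big)'\ge\frac J{r^2}.
\]
This monotonicity, Caccioppoli's inequality, and Morrey's inequality with \eqref{mor} give for large $r$
\[
cr\le I(r)\le C\sup_{B_{2r}}(v^+)^2\le Cr^{2-2\beta},
\]
where $c>0$ depends on $v$. This is impossible if $\gamma<3$. If $\gamma=3$, it shows that $I/r$ is bounded at infinity and that $\sup_{B_r}v^+\ge c\sqrt r$. Morrey's inequality for $(v^+)^{4/3}$ now yields
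\[
cr^2\le\sup_{B_r}(v^+)^4\le Cr\int_{B_r}v^+|Dv|^3\le CrJ(r).
\]
Thus $(I/r)'\ge c/r$ for large $r$, which contradicts the boundedness of $I/r$.
\end{proof}

In a half-space, a sign condition gives the Liouville property for every $\gamma$.

\begin{prop}\label{half}
Let $\gamma>1$, and let $v\ge0$ be a Lipschitz function on $\R^d$ that vanishes outside an open half-space $\Pi$. If $\Delta v\ge C_H^{-1}|Dv|^\gamma$ in $\Pi$, then $v\equiv0$.
\end{prop}

\begin{proof}
The function $v$ has the local sub-mean value property at every point of $\R^d$. So $\Delta v$ is a nonnegative measure, and $\Delta v\ge C_H^{-1}|Dv|^\gamma$ on all of $\R^d$. Hence \eqref{mor} holds. For $x\in\partial\Pi$, subharmonicity and Poincar\'e's inequality give $\sup_{B_R(x)}v\le C(v)_{x,2R}\le CR^{1-\beta}=o(R)$. The Phragm\'en-Lindel\"of principle in $\Pi$ implies $v\le0$.
\end{proof}

Above $\gamma_*$, the inequalities \eqref{two} have explicit nonconstant entire solutions.

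\begin{proof}[Proof of Theorem \ref{t5}]
Let $\alpha=1-\beta$. The condition $\gamma>\gamma_*$ means that $0<\alpha<1$ and $\nu:=d-3+2\alpha>0$. Put $\mu=\frac\nu{4d}<\frac14$, and fix $t\in(0,1)$ with $(1-t)^\alpha<\mu$. Define
\[
\rho=\sqrt{n^{-2}+|x|^2},\qquad W=\rho+tx_1,\qquad V_n=W^\alpha-\mu\rho^\alpha .
\]
We have $(1-t)\rho\le W\le2\rho$, $|DW|^2\le2W/\rho$, and $\frac{d-1}\rho\le\Delta W=\Delta\rho\le\frac d\rho$. Therefore
\[
\Delta V_n\ge\alpha\nu\,W^{\alpha-1}\rho^{-1}-\mu\alpha d\rho^{\alpha-2}\ge\frac{\alpha\nu}4\rho^{\alpha-2}.
\]
Moreover,
\[
DV_n=\alpha W^{\alpha-1}\Big(te_1+(1-k)\frac x\rho\Big),\qquad k=\mu\Big(\frac W\rho\Big)^{1-\alpha}\in\big[\mu(1-t)^{1-\alpha},\tfrac12\big].
\]
The vector in parentheses has length at least $\mu(1-t)^{1-\alpha}-(1-t)>0$. The upper bounds $|D^jV_n|\le C\rho^{\alpha-j}$, $j=1,2$, are clear. Since $\alpha-2=\gamma(\alpha-1)=-\gamma'$, both $\Delta V_n$ and $|DV_n|^\gamma$ are comparable to $\rho^{-\gamma'}$, uniformly in $n$. So $a_n=\Delta V_n/|DV_n|^\gamma$ is smooth and lies between two positive constants.

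We may assume $0\in\Omega$. Take $u_n=\zeta(V_n+L)$, where $0\le\zeta\in C_c^\infty(\Omega)$ equals $1$ near $0$ and $L=\sup_n\sup_\Omega|V_n|$. Then $-\Delta u_n+a_n|Du_n|^\gamma$ vanishes in a fixed neighbourhood of $0$ and is uniformly bounded outside it. Finally, the integral of $\rho^{-\gamma'q}$ over that neighbourhood tends to infinity when $\gamma'q\ge d$.
\end{proof}

\section{A priori estimates}\label{sest}
We call an exponent $s$ \emph{admissible} if $1<s<\infty$ and $s\ge q_0$. In that case $W^{2,s}$ embeds into $W^{1,\gamma s}$ on balls and on $\Omega$, and the embedding is compact if $s>q_0$.

\subsection{Pointwise gradient bounds}
Fix an admissible $s$, let $m=\gamma s$, and let $0<R\le1$. We treat two situations together.
\begin{itemize}
\item \emph{Interior case}: $u\in W^{2,s}(B_R(x))$ solves $-\Delta u+H(\cdot,Du)=F$ in $B_R(x)$, and $g=1+|F|$.
\item \emph{Dirichlet case}: $u\in X_s$ solves the same equation in $\Omega$, $x\in\overline\Omega$, and $g=1+|F|+(u^-/\delta)^\gamma$. The functions $u$, $Du$, $\Delta u$ and $g$ are extended by zero outside $\Omega$.
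\end{itemize}
In both cases $|\Delta u|\le C(|Du|^\gamma+g)$. In the interior case no constant depends on $\Omega$.

The first lemma says that the gradient term is harmless below a scale at which it is small.

\begin{lem}\label{iter}
There are $\eta_0,C_1>0$ with the following property. For $r\le R$ and $k\ge0$ set $r_j=2^{-j}r$ and
\[
S_k=[Du]_{m,x,r}+\sum_{0\le j<k}r_j[g]_{s,x,r_j}.
\]
If $r^\beta S_k\le\eta_0$, then $[Du]_{m,x,r_k}\le C_1S_k$.
\end{lem}

\begin{proof}
Let $G_i=[Du]_{m,x,r_i}$. Lemma \ref{lin} and the trivial bound $G_1\le2^dG_0$ give a constant $C_0\ge1$ such that
\[
G_i\le C_0S_k+C_0\sum_{j<i}r_jG_j^\gamma,\qquad 0\le i\le k .
\]
Take $C_1=2C_0$, and $\eta_0$ such that $2C_1^\gamma\eta_0^{\gamma-1}=1$. If $G_j\le C_1S_k$ for all $j<i$, the last sum is at most $2C_1^\gamma(r^\beta S_k)^{\gamma-1}S_k\le S_k$. So $G_i\le C_1S_k$, and we conclude by induction.
\end{proof}

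The next statement provides such a scale. It requires no information on $Du$.

\begin{prop}\label{epsreg}
For every $\eta>0$ there are $\eps,\theta\in(0,1)$ such that
\[
R^{\gamma'}[g]_{s,x,R}\le\eps\qquad\Longrightarrow\qquad(\theta R)^\beta[Du]_{m,x,\theta R}\le\eta .
\]
\end{prop}

\begin{proof}
It suffices to consider small $\eta$, and in particular $\eta\le\eta_0/2$. Suppose that the claim fails for $\eps=\theta=1/n$, with data $H_n,u_n,F_n,g_n,x_n,R_n$. The $H_n$ satisfy the standing assumptions uniformly.

\emph{Step 1: choice of the centre and of the scale.} Let $Z_n$ be the closed ball $\overline{B_{R_n}(x_n)}$, intersected with $\overline\Omega$ in the Dirichlet case. For $y\in Z_n$ and $r\le\varrho_n(y):=R_n-|y-x_n|$ set
\[
e_n(y,r)=r^\beta[Du_n]_{m,y,r}=|B_1|^{-1/m}\,r^{\beta-d/m}\|Du_n\|_{L^m(B_r(y))}.
\]
Since $s\ge q_0$, we have $\beta\ge d/m$. So $e_n$ is continuous, nondecreasing in $r$, and equal to zero at $r=0$. As $e_n(x_n,R_n/n)>\eta$, there are $\theta_n\in(0,1/n)$ and $y_n\in Z_n$ such that
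\[
\max_{y\in Z_n}e_n\big(y,\theta_n\varrho_n(y)\big)=e_n(y_n,r_n)=\eta,\qquad r_n:=\theta_n\varrho_n(y_n)\in(0,1/n).
\]
If $y\in Z_n$ and $|y-y_n|\le nr_n/2$, then $\varrho_n(y)\ge\varrho_n(y_n)/2$, and so $e_n(y,r_n/2)\le\eta$.

\emph{Step 2: rescaling.} Let $\Omega_n$ be the image of the domain of the equation under $y\mapsto(y-y_n)/r_n$. Along a subsequence, one of two things happens. Either $\operatorname{dist}(0,\partial\Omega_n)\to\infty$, and we set $\Omega_\infty=\R^d$ and $c_n=(u_n)_{y_n,r_n}$. Or we are in the Dirichlet case and $\Omega_n$ converges locally to an open half-space $\Omega_\infty$; then we set $c_n=0$. Define
\begin{gather*}
v_n(z)=r_n^{\beta-1}\big(u_n(y_n+r_nz)-c_n\big),\qquad \tilde g_n(z)=r_n^{\gamma'}g_n(y_n+r_nz),\\
\tilde H_n(z,p)=r_n^{\gamma'}H_n(y_n+r_nz,r_n^{-\beta}p).
\end{gather*}
Then $|\Delta v_n-\tilde H_n(z,Dv_n)|\le\tilde g_n$ in $\Omega_n$, and $\tilde H_n$ satisfies \eqref{H} with $r_n^{\gamma'}c_H$ in place of $c_H$. Since $\gamma'\ge d/s$,
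\begin{equation}\label{gsmall}
\|\tilde g_n\|_{L^s(B_n)}\le R_n^{\gamma'-d/s}\|g_n\|_{L^s(B_{R_n}(x_n))}\le C/n .
\end{equation}
By Step 1,
\begin{equation}\label{norm}
[Dv_n]_{m,0,1}=\eta,\qquad [Dv_n]_{m,z,1/2}\le2^\beta\eta\quad\text{for }z\in\overline{\Omega_n},\ |z|\le n/2 .
\end{equation}

\emph{Step 3: the limit is constant.} By \eqref{norm} and Poincar\'e's inequality, $v_n$ is bounded in $W^{1,m}_{\loc}(\R^d)$; in the half-space case we use that $v_n$ vanishes on a fixed ball. By the equation, $v_n$ is bounded in $W^{2,s}_{\loc}(\Omega_\infty)$. So a subsequence converges weakly in these spaces to a function $v$ that vanishes outside $\Omega_\infty$, and $Dv_n\to Dv$ a.e. Since $m>\gamma$, we get $Dv_n\to Dv$ in $L^\gamma_{\loc}(\R^d)$. Thus \eqref{two} holds in $\Omega_\infty$.

Fix $z\in\Omega_\infty$ and $k\ge0$. By \eqref{gsmall}, \eqref{norm} and $\eta\le\eta_0/2$, Lemma \ref{iter} applies for large $n$ to $u_n$ on the ball of centre $y_n+r_nz$ and radius $r_n/2$. In the limit it gives $[Dv]_{m,z,2^{-k-1}}\le2^\beta C_1\eta_0$. Letting $k\to\infty$, we see that $v$ is globally Lipschitz.

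If $\Omega_\infty$ is a half-space, then $v_n^-\le\operatorname{dist}(\cdot,\partial\Omega_n)\,\tilde g_n^{1/\gamma}$ by the definition of $g_n$. Hence $v\ge0$, and $v\equiv0$ by Proposition \ref{half}. If $\Omega_\infty=\R^d$ and $\gamma\le\gamma_*$, then $v$ is constant by Proposition \ref{liou}. If $\Omega_\infty=\R^d$ and $\gamma>\gamma_*$, we use \eqref{Hc} with $t=Lr_n^{-\beta}$, $L\ge1$. For $|p|,|\xi|\le L$ it gives
\[
|\tilde H_n(z,p)-\tilde H_n(z',\xi)|\le C_HL^{\gamma-1}|p-\xi|+\omega\big(r_n|z-z'|+r_n^\beta\big)L^\gamma .
\]
By the Arzel\`a-Ascoli argument, a subsequence of $\tilde H_n$ converges locally uniformly to a locally Lipschitz function $H_\infty(p)$. Then $\Delta v=H_\infty(Dv)$, and again $v$ is constant. In all cases, $Dv_n\to0$ in $L^1_{\loc}(\R^d)$.

\emph{Step 4: conclusion.} Apply Lemma \ref{lin} with $k=2$ to $u_n$ on balls of radius $r_n/2$. By \eqref{gsmall} and \eqref{norm} we get, uniformly for $z\in\overline{\Omega_n}\cap\overline{B_1}$,
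\[
[Dv_n]_{m,z,1/8}\le C[Dv_n]_{1,z,1/2}+C[\Delta v_n]_{s,z,1/2}\le o(1)+C\eta^\gamma .
\]
A bounded number of these balls of radius $1/8$ covers $\Omega_n\cap B_1$. So \eqref{norm} gives $\eta\le C\eta^\gamma$, with $C$ independent of $\eta$. This is false for small $\eta$.
\end{proof}

\begin{thm}\label{point}
In both the interior and the Dirichlet case, if $x$ is a Lebesgue point of $Du$, then
\begin{equation}\label{pot}
|Du(x)|\le C\Big(R^{-\beta}+\int_0^R[g]_{s,x,t}\,dt\Big).
\end{equation}
\end{thm}

\begin{proof}
Call $P$ the integral, which we may assume finite. For $r\le R/2$ we have $r[g]_{s,x,r}\le2^d\int_r^{2r}[g]_{s,x,t}\,dt$, and therefore $\sum_{j\ge0}r_j[g]_{s,x,r_j}\le2^dP$. Let $\eps,\theta$ be given by Proposition \ref{epsreg} for $\eta=\eta_0/2$. We may assume $\eps\le\eta_0/2$. Define $\rho\le R/2$ by
\[
\rho^{-\beta}=(R/2)^{-\beta}+2^dP/\eps .
\]
Then $\rho^{\gamma'}[g]_{s,x,\rho}\le2^d\rho^\beta P\le\eps$, so the proposition applies on $B_\rho(x)$. With $r=\theta\rho$ we obtain $r^\beta S_k\le\eta_0/2+\eps\le\eta_0$ for every $k$. Lemma \ref{iter} gives $[Du]_{m,x,r_k}\le C_1\eta_0(\theta\rho)^{-\beta}$, and we let $k\to\infty$.
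\end{proof}

\subsection{Barriers for the Dirichlet problem}
In this subsection $q$ is admissible and $u\in X_q$ solves \eqref{hj}. For every $T\ge0$ we have
\begin{equation}\label{plus}
\|(\lambda u-T-c_H)^+\|_q\le\|(f-T)^+\|_q .
\end{equation}
This is trivial if $\lambda=0$. Otherwise let $k=(T+c_H)/\lambda$, so that $-\Delta u+\lambda(u-k)\le f-T$. Multiply by $((u-k)^+)^{q-1}$, and use \eqref{diss} and H\"older's inequality.

The negative part of $u$ is controlled by comparison.

\begin{prop}\label{comp}
Assume $\gamma'q>2$. Let $0\le w\in X_q$ satisfy $-\Delta w+\lambda w\ge C_H|Dw|^\gamma+(f-c_H)^-$. Then $u^-\le w$. Independently of $w$, if $f$ is bounded then $\|\lambda u\|_\infty\le\|f\|_\infty+c_H$.
\end{prop}

\begin{proof}
The function $z=-u-w$ satisfies
\[
-\Delta z+\lambda z\le C_H\big(|Du|^\gamma-|Dw|^\gamma\big)\le b|Dz|,\qquad b=\gamma C_H|Du|^{\gamma-1}\in L^{\gamma'q}(\Omega).
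\]
So $z\le0$ by Lemma \ref{maxp}. For the last claim let $\lambda>0$. The upper bound follows from \eqref{plus}. For the lower bound apply Lemma \ref{maxp} to $z=-u$ with $k_0=(\|f\|_\infty+c_H)/\lambda$.
\end{proof}

We shall take $w=w_1+w_2$. The first term absorbs the unbounded part of the source, and the second one is a boundary layer. Set $A=2^{\gamma-1}C_H$, so that $C_H|Dw|^\gamma\le A|Dw_1|^\gamma+A|Dw_2|^\gamma$.

\begin{lem}\label{w1}
Let $h\ge0$ and $\|h\|_q\le K$. There is $0\le w_1\in X_q$ with
\[
-\Delta w_1\ge A|Dw_1|^\gamma+h-T,\qquad \||Dw_1|^\gamma\|_q\le K,
\]
in each of the following cases:
\begin{itemize}
\item[(a)] $K$ is sufficiently small, and $T=0$;
\item[(b)] $q>q_0$, $K\ge1$, and $T=CK^\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathcal S:L^q(\Omega)\to X_q$ be linear and positivity preserving, with $\|D\mathcal S\phi\|_{\gamma q}\le a\|\phi\|_q$. Consider the map $\phi\mapsto h+A|D\mathcal S\phi|^\gamma$ on the set $\{\phi\ge0:\|\phi\|_q\le2K\}$. Its nonlinear part has norm at most $A(2aK)^\gamma$ and Lipschitz constant at most $\gamma Aa(4aK)^{\gamma-1}$. If $a^\gamma K^{\gamma-1}\le c(\gamma,A)$, these numbers are at most $K$ and $\frac12$. Then there is a fixed point $\phi$, and we set $w_1=\mathcal S\phi$.

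For (a), take $\mathcal S=(-\Delta)^{-1}$. For (b), take $\mathcal S=\int_0^\tau e^{t\Delta}dt$ with $\tau\le1$, where $e^{t\Delta}$ is the Dirichlet heat semigroup. By \eqref{heat} we can choose
\[
a=C\int_0^\tau t^{-\frac12-\frac{q_0}{2q}}\,dt=C'\tau^{\frac1{2\sigma}} .
\]
So the smallness condition holds for $\tau=cK^{-2\sigma/\gamma'}$. Now $-\Delta w_1=\phi-e^{\tau\Delta}\phi$, and
\[
\|e^{\tau\Delta}\phi\|_\infty\le C\tau^{-\frac d{2q}}K\le CK^{1+\sigma q_0/q}=CK^\sigma.\qedhere
\]
\end{proof}

\begin{lem}\label{w2}
Let $\gamma\le2$, $\lambda>0$ and $T\ge1$. For suitable constants, set $\ell=cT^{-1/(\gamma'-2)}$ if $\gamma<2$, and $\ell=e^{-CT}$ if $\gamma=2$. There is $w_2\in W^{2,\infty}(\Omega)$ such that
\[
-\Delta w_2+\lambda w_2\ge A|Dw_2|^\gamma+T,\qquad 0\le w_2\le\min\{CT,\ell^{-\beta}\delta\},\qquad \||Dw_2|^\gamma\|_q\le C\ell^{\frac1q-\gamma'} .
\]
\end{lem}

\begin{proof}
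Choose $\delta_0\le1$ and $L$ such that $\delta$ is $C^2$ with $|\Delta\delta|\le L$ on $\{\delta\le\delta_0\}$. Fix $a\in(0,1]$ with $Aa^{\gamma-1}\le\beta/3$. Then fix $c_1\in(0,\delta_0]$ with $Lc_1\le\beta/3$ and $c_1^{\gamma'}\le a\beta/3$, and put $\rho=c_1T^{-1/\gamma'}$. The constants in the definition of $\ell$ can be chosen so that, for all $T\ge1$,
\[
\ell\le\frac\rho4,\qquad \frac a2\int_\ell^{\rho/2}t^{-\beta}dt\ge\frac T\lambda .
\]
Let $w_2=\psi(\delta)$, where $\psi(0)=0$ and $\psi'(t)=a\big((t+\ell)^{-\beta}-\rho^{-\beta}\big)^+$. Where $\delta+\ell<\rho$,
\[
-\Delta w_2\ge a(\beta-L\rho)(\delta+\ell)^{-\gamma'}\ge\frac{2a\beta}3(\delta+\ell)^{-\gamma'}\ge A|Dw_2|^\gamma+T .
\]
Elsewhere $w_2$ equals the constant $a\int_\ell^\rho(t^{-\beta}-\rho^{-\beta})dt$, which is at least $T/\lambda$ because $\beta\ge1$. The remaining bounds follow from $0\le\psi'(t)\le(t+\ell)^{-\beta}$.
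\end{proof}

\subsection{Maximal $L^q$-regularity}
We write $M_sh(x)=\sup_{r>0}[h]_{s,x,r}=(M|h|^s)^{1/s}(x)$. Recall from \cite[Chapter I]{Stein} that $M$ is bounded on $L^p$ for $p>1$, is of weak type $(1,1)$, and maps $L\log L$ into $L^1$ on sets of finite measure.

\begin{proof}[Proof of the estimates in Theorem \ref{t1}]
We view functions on $\T^d$ as periodic functions on $\R^d$. Let $s\le q$ be admissible. Apply the interior case of Theorem \ref{point}, on the unit ball, to the rescaled function \eqref{scal}. At each Lebesgue point of $Du$ we get
\[
|Du(x)|\le C\big(r^{-\beta}+rM_sf(x)\big)\qquad\text{for all }r>0 .
\]
Minimizing in $r$ proves \eqref{ptintro}.

If $q>q_0$, we choose $s<q$ and obtain $\||Du|^\gamma\|_q\le C\|f\|_q$. Hence $\|\Delta u\|_q\le C\|f\|_q$. On the torus, the Calder\'on-Zygmund inequality gives \eqref{e1}. On $\R^d$, its interior version and H\"older's inequality give
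\[
\|D^2u\|_{L^q(B_r)}\le C\|\Delta u\|_q+Cr^{-1}\|Du\|_{L^q(B_{2r})}\le C\|\Delta u\|_q+Cr^{\frac{q_0}q-1}\|Du\|_{\gamma q},
\]
and we let $r\to\infty$. If $q=q_0>1$, we choose $s=q$, so that $|Du|^{\gamma q}\le CM|f|^q$. We then use the weak type and $L\log L$ bounds for $M$, the latter applied to $|f|^q/\|f\|_q^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We use the Dirichlet case with $F=f-\lambda u$. For $x\in\Omega$ we have $M_sg(x)\ge1$, so we may take $R=(M_sg(x))^{-1/\gamma'}$ in \eqref{pot}. This gives
\[
|Du|^\gamma\le CM_sg\quad\text{a.e.\ in }\Omega
\]
for every admissible $s\le q$. The upper bounds for $N_q(u)$ follow as in the previous proof, using \eqref{cz}. The second inequality in \eqref{e2} follows from the equation and Hardy's inequality \eqref{hardy}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{t3}]
Here $\gamma'q>d\ge2$. If $w$ is as in Proposition \ref{comp}, then \eqref{e2}, \eqref{plus} and \eqref{hardy} give
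\begin{equation}\label{viaw}
N_q(u)\le C\big(1+\|f\|_q+\||Dw|^\gamma\|_q\big).
\end{equation}
Let $h=(f-c_H)^-$. In case (iii) we take $w=w_1$ from Lemma \ref{w1}(a). In cases (i) and (ii) let $K=1+\|h\|_q$. We take $w=w_1+w_2$, given by Lemmas \ref{w1}(b) and \ref{w2} with $T=CK^\sigma\ge1$. Then $\||Dw|^\gamma\|_q\le C(K+\ell^{1/q-\gamma'})$. For $\gamma=2$ this is at most $\exp(CK^\sigma)$. For $\gamma<2$ it is at most $CK^\kappa$, because
\[
\sigma\,\frac{\gamma'-1/q}{\gamma'-2}=\kappa>1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{t4}]
Here $\gamma'q=d>\gamma'\ge2$. Let $h=(|f|-T)^+$. Take $w_1$ from Lemma \ref{w1}(a) with $K=\eps_0\le1$, and take $w_2$ and $\ell$ from Lemma \ref{w2} with $T+c_H$ in place of $T$. By Proposition \ref{comp}, $u^-\le w_1+w_2$. Hence
\[
1+|f-\lambda u|\le CT+g_1,\qquad (u^-/\delta)^\gamma\le C\ell^{-\gamma'}+g_1,
\]
where $g_1=h+(\lambda u-T-c_H)^++\lambda w_1+(2w_1/\delta)^\gamma$. By \eqref{plus} and \eqref{hardy}, $\|g_1\|_q\le C\eps_0^{1/\gamma}$.

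Let $\eps,\theta$ be given by Proposition \ref{epsreg} for $s=q$ and $\eta=1$. Since $\beta m=d$, its conclusion persists when $\theta$ decreases, so one pair serves for both cases. For $x\in\Omega$ put
\[
R(x)=c_2\min\big\{\max\{\delta(x),\ell\},\,T^{-1/\gamma'}\big\},\qquad c_2\le\tfrac12 .
\]
We use the interior case if $\delta(x)\ge\ell$, and the Dirichlet case otherwise. In both,
\[
R(x)^{\gamma'}[g]_{q,x,R(x)}\le C\big(\eps_0^{1/\gamma}+c_2^{\gamma'}\big)\le\eps
\]
when $\eps_0$ and $c_2$ are small. Therefore $\int_{B_{\theta R(x)}(x)}|Du|^{\gamma q}\le C$ for every $x\in\Omega$.

Multiply this inequality by $R(x)^{-d}$ and integrate over $\Omega$. The function $R$ is $\frac12$-Lipschitz. So if $x,y\in\Omega$ and $|x-y|<\theta R(y)/2$, then $R(x)\le2R(y)$ and $y\in B_{\theta R(x)}(x)$. For each $y$, these points $x$ fill a set of measure at least $cR(y)^d$. Fubini's theorem gives
\[
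\int_\Omega|Du|^{\gamma q}\le C\int_\Omega R(x)^{-d}dx\le C\big(T^q+\ell^{1-d}\big).
\]
By \eqref{cz}, $N_q(u)\le C(T+\ell^{(1-d)/q})$. This is the claim, since for $\gamma<2$ we have $\frac{d-1}{q(\gamma'-2)}=\frac\gamma{2-\gamma}\cdot\frac{d-1}d>1$.
\end{proof}

\section{Optimality of the estimates}\label{sopt}
\subsection{The range of exponents}\label{srange}
\begin{proof}[End of the proof of Theorem \ref{t1}]
We adapt the example of \cite{CG}. Let $1<q\le q_0$, so that $d>\gamma'$. The function
\[
y(r)=\Big(\frac r{d-\gamma'}+r^{(d-1)(\gamma-1)}\Big)^{-\beta}
\]
solves $y'+\frac{d-1}ry=y^\gamma$. It is comparable to $r^{-\beta}$ for $r\le1$ and to $r^{1-d}$ for $r\ge1$. Let $\eps\le\frac14$ and $L\ge1$. Take a smooth $\chi$ with values in $[0,1]$, supported in $[\eps,2L]$, equal to $1$ on $[2\eps,L]$, and with $|\chi'(r)|\le C/r$. Then $u(x)=-\int_{|x|}^\infty\chi y\,dr$ belongs to $C_c^\infty(\R^d)$, and $f=-\chi'y+(\chi^\gamma-\chi)y^\gamma$ satisfies
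\begin{equation}\label{fex}
|f|\le C\eps^{-\gamma'}\mathbf 1_{B_{2\eps}}+CL^{-d}\mathbf 1_{B_{2L}} .
\end{equation}
Let $\eps\to0$ and $L\to\infty$. If $q<q_0$, then $\|f\|_q\to0$, while $\||Du|^\gamma\|_q\ge c$. If $q=q_0$, then $\|f\|_q$ stays bounded, while $\int|Du|^{\gamma q}\ge c\log(1/\eps)$. So \eqref{e1} fails on $\R^d$. The scaling \eqref{scal} multiplies both sides of \eqref{e1} by the same factor, and it can bring the support of $u$ into a unit cube. So \eqref{e1} fails on $\T^d$ too.
\end{proof}

With $L=1$, the example also shows that the logarithm in \eqref{e1log} cannot be replaced by a lower power of it.

\subsection{The boundary layer}
We first turn a priori bounds into existence.

\begin{lem}\label{exist}
Let $q>\max\{1,q_0\}$ and $f\in L^q(\Omega)$. Suppose that the solutions of \eqref{hj} with sources $(1-t)c_H+tf$, $t\in[0,1]$, form a bounded subset of $X_q$. Then \eqref{hj} has a solution in $X_q$.
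\end{lem}

\begin{proof}
For $t\in[0,3]$, let $E_t(x,p)$ be the piecewise linear interpolation of $E_0=0$, $E_1=|p|^\gamma$, $E_2=H-c_H$ and $E_3=H-f$. The map $(u,t)\mapsto-(-\Delta+\lambda)^{-1}E_t(\cdot,Du)$ is continuous and compact from $W^{1,\gamma q}_0(\Omega)\times[0,3]$ to $W^{1,\gamma q}_0(\Omega)$, and it vanishes at $t=0$. By the Leray-Schauder theorem \cite[Theorem 11.6]{GT}, it suffices to bound its fixed points.

For $t\le1$, Lemma \ref{maxp} applied to $\pm u$ gives $u=0$. For $1\le t\le2$, the $E_t$ satisfy the standing assumptions uniformly, and $E_t\le C_H|p|^\gamma$. So $u\ge0$ by Lemma \ref{maxp}, and \eqref{e2} and \eqref{plus} give a bound. For $t\ge2$ the bound is our hypothesis.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{t3} and \ref{t4}]
Existence in cases (i) and (ii) follows from Lemma \ref{exist} and the upper bounds. For the lower bounds, fix $x_0\in\Omega$ and consider, for large $T$,
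\[
f_T=-T\,\mathbf 1_{B},\qquad B=B_r(x_0)\subset\Omega,\qquad r=LT^{-1/\gamma'},
\]
where the constant $L$ is chosen below. Note that $\|f_T\|_q=CT^{1/\sigma}$ for $q>q_0$.

Suppose that $u\in X_q$ solves \eqref{hj} with $f=f_T$, for an admissible $q$ with $\gamma'q>2$. Test the equation with $\zeta^{\gamma'}$, where $\zeta$ is a standard cut-off function supported in $B$. By \eqref{H} and Young's inequality,
\[
\int(\lambda u+T-c_H)\zeta^{\gamma'}\le C\int|D\zeta|^{\gamma'}\le C_2L^{-\gamma'}T\int\zeta^{\gamma'} .
\]
Choose $L$ with $C_2L^{-\gamma'}=\frac14$. For $T\ge4c_H$ we deduce that
\begin{equation}\label{deep}
\lambda u\le-T/2\quad\text{on a subset of $B$ of positive measure.}
\end{equation}
In particular, no solution exists if $\lambda=0$.

Let $\lambda>0$. By Proposition \ref{comp}, $|f_T-\lambda u|\le CT$. The interior case of \eqref{pot}, with $R=\min\{\delta(x),T^{-1/\gamma'}\}$, gives
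\[
|Du|\le C\big(\delta^{-\beta}+T^{1/\gamma}\big)\quad\text{in }\Omega .
\]
Fix a small $\delta_0\le1$. The oscillation of $u$ on the compact set $\{\delta\ge\delta_0\}\supset B$ is at most $CT^{1/\gamma}$. Integrating along the normals to $\partial\Omega$ and using \eqref{deep}, we get
\begin{equation}\label{layer}
u(x)\le-\frac T{2\lambda}+CT^{1/\gamma}+C\int_{\min\{\delta(x),\delta_0\}}^{\delta_0}t^{-\beta}dt .
\end{equation}

If $\gamma>2$, then $\beta<1$, and \eqref{layer} gives $u\le-T/(4\lambda)$ in all of $\Omega$ for large $T$. This contradicts the boundary condition. So in case (iii) there is no solution with source $f_T$, for some fixed $T$. By Lemma \ref{exist}, there are solutions $u_n$ with uniformly bounded sources and $N_q(u_n)\to\infty$. Thus $\mathcal N(K)=\infty$ for large $K$. The functions $\lambda u_n$ are uniformly bounded too, so the term $u^-/\delta$ cannot be removed from \eqref{e2}.

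If $\gamma\le2$ and $\lambda>0$, a solution with source $f_T$ exists in $X_p$ for any given $p>d$. So one exists in $X_q$, also when $q=q_0>1$. Set $\ell=CT^{-1/(\gamma'-2)}$ with $C$ large if $\gamma<2$, and $\ell=e^{-cT}$ with $c$ small if $\gamma=2$. For large $T$, \eqref{layer} gives $u\le-T/(4\lambda)$ on $\{\delta\ge\ell\}$. On the strip $\{\ell<\delta<2\ell\}$, which has measure at least $c\ell$, we then have $u^-/\delta\ge cT/\ell\ge c\ell^{-\beta}$. By \eqref{hardy},
\[
N_q(u)\ge c\|u^-/\delta\|_{\gamma q}^\gamma\ge c\,\ell^{\frac1q-\gamma'} .
\]
For $q=q_0$ this is the optimality claimed in Theorem \ref{t4}, since $|f_T|\le T$. For $q>q_0$, the choice $T=cK^\sigma$ gives the lower bounds on $\mathcal N(K)$ in (i) and (ii). Finally, $N_q(u)/T\to\infty$ while $|f_T-\lambda u|\le CT$. So the term $u^-/\delta$ is needed in these cases as well.
\end{proof}

\begin{rem}
The non-existence phenomena behind case (iii) are well known: see \cite{HMV,GMP} for $\lambda=0$, and \cite{BDL} for the loss of boundary conditions when $\gamma>2$.
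\end{rem}

\section{Further remarks and some open problems}\label{srem}
Data in the Lorentz spaces $L^{d,1}$ and $L^{q_0,\infty}$ are proposed for study in \cite{G}. For $1<s<d$ one has the standard inequality $\int_0^R[F]_{s,x,t}\,dt\le C\|F\|_{L^{d,1}}$. So, for every $\gamma>1$, Theorem \ref{point} gives the interior Lipschitz bound expected there:
\[
|Du|\le C\big(\delta^{-\beta}+\|f-\lambda u\|_{L^{d,1}(\Omega)}\big)\quad\text{a.e.\ in }\Omega .
\]
On the other hand, when $q_0>1$, a bound on $f=-\Delta u+|Du|^\gamma$ in $L^{q_0,\infty}$ does not in general give a bound on $|Du|^\gamma$ in the same space. To see this, add $n$ translates, with disjoint supports, of the functions of Section \ref{srange}. Take $\eps=2^{-j-1}$ in the $j$-th one, and take $L$ large in terms of $n$. By \eqref{fex}, $\|f\|_{L^{q_0,\infty}}$ is bounded independently of $n$, whereas $\||Du|^\gamma\|_{L^{q_0,\infty}}\ge cn^{1/q_0}$.

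Our exponents are explicit, but the multiplicative constants come from the compactness argument in Proposition \ref{epsreg}. We do not know how the best constant in \eqref{e1} behaves as $q\downarrow q_0$. We have not considered parabolic equations or diffusions of $p$-Laplacian type; the corresponding quantitative questions are listed in \cite{G26}.

\appendix
\section{Auxiliary results}\label{app}
We use the following classical facts on a bounded $C^2$ domain, for $1<q<\infty$. The operator $-\Delta+\lambda:X_q\to L^q(\Omega)$ is an isomorphism for $\lambda\ge0$ \cite[Theorem 9.15 and Lemma 9.17]{GT}. In particular,
\begin{equation}\label{cz}
\|u\|_{W^{2,q}(\Omega)}\le C\|\Delta u\|_q,\qquad u\in X_q .
\end{equation}
Hardy's inequality states that
\begin{equation}\label{hardy}
\|u/\delta\|_q\le C\|Du\|_q,\qquad u\in W^{1,q}_0(\Omega).
\end{equation}
The Dirichlet heat semigroup on $L^q(\Omega)$ is positive and analytic, and its generator has domain $X_q$. For $0<t\le1$ and $q\le p<\infty$ it satisfies (see \cite[Section 48]{QS})
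\begin{equation}\label{heat}
\|e^{t\Delta}\phi\|_\infty\le Ct^{-\frac d{2q}}\|\phi\|_q,\qquad \|De^{t\Delta}\phi\|_p\le Ct^{-\frac12-\frac d2(\frac1q-\frac1p)}\|\phi\|_q .
\end{equation}
Finally, the Green function of $\Omega$ satisfies
\begin{equation}\label{green}
|D_y\mathcal G(y,z)|\le C|y-z|^{1-d}.
\end{equation}
For $d\ge3$ see \cite[Theorem 3.3]{GW}. The following argument also covers $d=2$. If $|y-z|\ge2\delta(y)$, comparison with the Green function of the complement of an exterior ball gives $\mathcal G(y,z)\le C\delta(y)|y-z|^{1-d}$, and the gradient estimate for positive harmonic functions in $B_{\delta(y)}(y)$ yields \eqref{green}. If $|y-z|<2\delta(y)$, the maximum principle in $z$ bounds the regular part of $D_y\mathcal G$ by $C\delta(y)^{1-d}$.

\begin{lem}\label{lin}
Let $s$ be admissible, $m=\gamma s$, $r\le1$ and $r_j=2^{-j}r$. Assume either that $u\in W^{2,s}(B_r(x))$, or that $u\in X_s$ and $x\in\overline\Omega$, with $u$, $Du$ and $\Delta u$ extended by zero. Then for $k\ge2$
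\[
[Du]_{m,x,r_k}\le C[Du]_{1,x,r}+C\sum_{0\le j<k}r_j[\Delta u]_{s,x,r_j},
\]
where $C$ depends only on $d,\gamma,s$ and, in the second case, on $\Omega$.
\end{lem}

\begin{proof}
All balls are centred at $x$. Let $\zeta\in C_c^\infty(B_{r/2})$ be a standard cut-off function equal to $1$ on $B_{3r/8}$. In the first case, or if $B_{r/2}\subset\Omega$, represent $\zeta(u-(u)_{x,r})$ by means of the fundamental solution. Otherwise represent $\zeta u$ by means of $\mathcal G$; in this situation $u$ vanishes on a fixed proportion of $B_r$. Either way, \eqref{green} and Poincar\'e's inequality give
\[
|Du(y)|\le C[Du]_{1,x,r}+C\int_{B_r}|y-z|^{1-d}|\Delta u(z)|\,dz\qquad\text{for a.e.\ }y\in B_{r/4}.
\]
Let $y\in B_{r_k}$. For $j\le k-2$ and $z\in B_{r_j}\setminus B_{r_{j+1}}$ we have $|y-z|\ge r_j/4$. So this annulus contributes at most $Cr_j[\Delta u]_{s,x,r_j}$ to the integral. The part over $B_{r_{k-1}}$ has $L^m$ mean on $B_{r_k}$ at most $Cr_{k-1}[\Delta u]_{s,x,r_{k-1}}$. This follows from Young's convolution inequality or the Hardy-Littlewood-Sobolev inequality, because $\frac1s-\frac1m=\frac1{\gamma's}\le\frac1d$.
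\end{proof}

The last lemma adapts the level set argument of \cite[Theorem 8.1]{GT} to functions that may have infinite energy.

\begin{lem}\label{maxp}
Let $q>1$ and $z\in X_q$. For $k\ge0$, the function $y_k=((z-k)^+)^{q/2}$ belongs to $W^{1,2}_0(\Omega)$, and
\begin{equation}\label{diss}
\frac{4(q-1)}{q^2}\int_\Omega|Dy_k|^2\le-\int_\Omega((z-k)^+)^{q-1}\Delta z .
\end{equation}
Suppose moreover that $-\Delta z\le b|Dz|$ a.e.\ on $\{z>k_0\}$, where $k_0\ge0$ and $0\le b\in L^p(\Omega)$ with $d\le p<\infty$, $p>2$. Then $z\le k_0$.
\end{lem}

\begin{proof}
Let $\Phi(0)=0$, with $\Phi'\ge0$ continuous and compactly supported in $(k,\infty)$. If $\Delta z$ is bounded, then $\int\Phi'(z)|Dz|^2=-\int\Phi(z)\Delta z$. By approximation and Fatou's lemma, the inequality $\le$ holds for all $z\in X_q$. Now let $\Phi'(t)$ increase to $(q-1)(t-k)^{q-2}$ on $(k,\infty)$. The functions $\int_0^z\sqrt{\Phi'}$ are bounded in $W^{1,2}_0(\Omega)$ and converge to $\frac{2\sqrt{q-1}}q\,y_k$. This proves the first claim.

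Suppose that $k_0\le k<\operatorname{ess\,sup}z$, and let $A_k=\{z>k,\ Dz\ne0\}$. By \eqref{diss} and the H\"older and Sobolev inequalities,
\[
\|Dy_k\|_2^2\le C\int_{A_k}b\,y_k|Dy_k|\le C\|b\|_{L^p(A_k)}\|Dy_k\|_2^2 .
\]
Since $y_k\not\equiv0$, we get $\|b\|_{L^p(A_k)}\ge1/C$. This is impossible, because $|A_k|\to0$ as $k\uparrow\operatorname{ess\,sup}z$.
\end{proof}

\end{document}
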